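\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}

\title[Fragmentations near the extinction time]{Behavior near the extinction
time in self-similar fragmentations: A short proof by regeneration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In a self-similar fragmentation of negative index, blocks split faster as they
become smaller, and nothing but dust is left after a finite time. Goldschmidt
and Haas used a spine decomposition and Markov renewal theory to show that, for
a finite nongeometric dislocation measure, the process has a scaling limit at
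this extinction time. We give a short proof of their theorem. The fragmentation
returns infinitely often to a state with only one block, and it starts afresh
at each return. An elementary estimate shows that the logarithms of the masses
at these returns form a renewal process with finite mean, and the theorem
follows from the convergence of its overshoots. The proof needs only a
logarithmic moment of the dislocation measure in place of the original
polynomial one, and this weaker condition is necessary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

We study a system of blocks which break apart at random, independently of one
another. The ranked masses of the blocks form an element of
\[
\mathcal S=\Bigl\{\mathbf s=(s_1,s_2,\ldots): s_1\ge s_2\ge\cdots\ge0,\
\|\mathbf s\|_1=\sum_{i\ge1}s_i<\infty\Bigr\},
\]
a complete separable metric space for the $\ell_1$-distance. Write
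$\mathbf 1=(1,0,\ldots)$ and $\mathbf 0=(0,0,\ldots)$. Fix an index $\alpha<0$
and a probability measure $\nu$ on
$\mathcal S_1=\{\mathbf s\in\mathcal S:\|\mathbf s\|_1=1\}$ with
$\nu(\{\mathbf 1\})=0$, the \emph{dislocation measure}. At rate $m^\alpha$, a
block of mass $m$ is replaced by blocks of masses $mS_1,mS_2,\ldots$, where
$(S_1,S_2,\ldots)$ is drawn from $\nu$. Let $F(t)=(F_1(t),F_2(t),\ldots)$ be
the state at time $t$, with $F(t)=\mathbf 1$ for $t\le0$. This is a
\emph{self-similar fragmentation} in the sense of Filippov \cite{Filippov} and
Bertoin \cite{BertoinSSF,BertoinBook}, and as usual we take its c\`adl\`ag
version. Since $\alpha<0$, the \emph{extinction time}
\[
\zeta=\inf\{t\ge0:F(t)=\mathbf 0\}
\]
is almost surely finite.

The measure $\nu$ is \emph{nongeometric} if
$\nu(s_i\in r^{\N}\cup\{0\}\text{ for all }i)<1$ for every $r\in(0,1)$, where
$\N=\{1,2,\ldots\}$. Our other hypothesis is
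\begin{equation}\label{H}
\int_{\mathcal S_1}\log(1/s_1)\,\nu(\mathrm d\mathbf s)<\infty .
\end{equation}
Let $\D$ be the space of c\`adl\`ag paths $[0,\infty)\to\mathcal S$, with the
Skorokhod topology.

\begin{teo}\label{main}
Let $\nu$ be nongeometric and satisfy \eqref{H}. There is a c\`adl\`ag
$\mathcal S$-valued process $C_\infty$, independent of $\zeta$, such that, as
$\varepsilon\to0$,
\[
\Bigl(\bigl(\varepsilon^{1/\alpha}F((\zeta-\varepsilon t)-),\,t\ge0\bigr),\,
\zeta\Bigr)\xrightarrow{\ \mathrm{law}\ }
\bigl((C_\infty(t),\,t\ge0),\,\zeta\bigr)
\]
in $\D\times\R$. The limit is self-similar: $(c^{1/\alpha}C_\infty(ct),t\ge0)$
has the law of $C_\infty$ for each $c>0$. It satisfies $C_\infty(0)=\mathbf 0$
and $\P(C_{\infty,i}(1)>0)>0$ for every $i\ge1$.
\end{teo}

Goldschmidt and Haas \cite[Theorem 1.1]{GH2} proved this under the assumption
that $\int s_1^{-1-\rho}\nu(\mathrm d\mathbf s)<\infty$ for some $\rho>0$,
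which implies \eqref{H}. Limits of the same kind had been obtained through
excursion theory by Uribe Bravo \cite{Uribe} for the Brownian fragmentation and
by Goldschmidt and Haas \cite{GH1} for the stable fragmentations. Those
processes have infinite dislocation measures, and our method does not apply to
them.

The only earlier proof that we know of for finite $\nu$ is that of \cite{GH2}.
It follows the \emph{last fragment}, the line of descent which survives until
time $\zeta$. The rescaled time to extinction along this line is a Markov
chain, which is shown to be geometrically ergodic by means of density estimates
and a Foster--Lyapunov function. Markov renewal theory gives the limit of the
last fragment. The other blocks are then restored as conditioned
fragmentations, which calls for a tightness estimate on those that left the
last fragment long ago.

We need none of these steps, because we restart the \emph{whole} process at the
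successive times when it consists of a single block. These are stopping times,
so there is no conditioning on $\zeta$, and no older block remains to be
controlled. Minus the logarithm of the mass, observed at these times, is an
ordinary renewal process. The one substantial point is that its steps have
finite mean. The reason is as follows. Suppose that a block belongs to the last
fragment and that its descendants outlive it by $\xi$, in its own time scale.
Had it lived longer by $\xi$, it would have found itself alone, and this delay
costs only a factor $e^{-\xi}$ in probability. On the other hand, $\xi$ cannot
be large in nearly all generations, since the time left before extinction
shrinks geometrically.

Several ingredients have precedents. The last fragment, and the expression of
the time to extinction as a product along it, come from \cite{GH2}. Barlow,
Pemantle and Perkins \cite[Section 7]{BPP} use regeneration times in a growth
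model which corresponds to splitting into $k$ equal parts. They study the first
appearance of dust rather than extinction. The use of limiting overshoots to
start a self-similar process from the boundary of its state space is familiar
from Bertoin and Caballero \cite{BC} and Caballero and Chaumont \cite{CC}.

Section~\ref{secLast} sets up the genealogy and the last fragment. The renewal
process is studied in Section~\ref{secReturns}, and Theorem~\ref{main} is
proved in Section~\ref{secConv}. Section~\ref{secDisc}, which is not needed for
the proof, shows that \eqref{H} cannot be weakened. Beyond the construction of
$F$, the proof relies only on the textbook facts stated in the Appendix.

\section{The genealogy and the last fragment}\label{secLast}

This section fixes the notation and records two simple moment bounds.
Throughout the paper,
\[
a=-\alpha>0,\qquad
\gamma=\int_{\mathcal S_1}\sum_{i\ge1}s_i^2\,\nu(\mathrm d\mathbf s)\in(0,1).
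\]

\subsection{The extinction time}

We use the genealogical construction of \cite[Section 1.2]{BertoinBook}. Let
$\mathcal U=\bigcup_{n\ge0}\N^n$ be the tree of finite words, with root
$\varnothing$. Write $|u|$ for the length, or generation, of $u$. Write
$v\preceq u$ if $v$ is a prefix of $u$, and $v\prec u$ if also $v\ne u$. Take
independent variables $T_u$ and $S_u=(S_{u,i})_{i\ge1}$, $u\in\mathcal U$,
where the clock $T_u$ is exponential with mean $1$ and $S_u$ has law $\nu$.
Masses, birth times and splitting times are defined by
\[
m_\varnothing=1,\quad b_\varnothing=0,\qquad
d_u=b_u+m_u^aT_u,\qquad m_{ui}=m_uS_{u,i},\quad b_{ui}=d_u .
\]
A \emph{block} is a word $u$ with $m_u>0$. It is present during $[b_u,d_u)$,
and $F(t)$ lists the masses of the blocks present at time $t$. This process is
right-continuous in $\ell_1$ by dominated convergence, so it is the version
chosen above. The intervals $[b_v,d_v)$, $v\preceq u$, cover $[0,d_u)$, and
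hence $\zeta=\sup_ud_u$. By independence,
\begin{equation}\label{square}
\E\sum_{|u|=n}m_u^2=\gamma^n .
\end{equation}

Let $\zeta_u$ be the extinction time of the fragmentation of a unit mass built
from $(T_{uw},S_{uw})_{w\in\mathcal U}$. Then
\begin{equation}\label{rec}
\sup_{v\succeq u}d_v=b_u+m_u^a\zeta_u,\qquad
\zeta_u=T_u+\xi_u,\qquad\text{where }\ \xi_u=\sup_{i\ge1}S_{u,i}^a\zeta_{ui}.
\end{equation}
We write $\xi=\xi_\varnothing$. The first assertion below is well known; see
\cite[Proposition 14]{Haas} for a stronger one.

\begin{lem}\label{moments}
All positive moments of $\zeta$ are finite. Under \eqref{H}, the variables
$\log^+(1/\xi)$ and $\log^+(1/\zeta)$ are integrable.
\end{lem}

\begin{proof}
We have $\zeta\le\sum_{n\ge0}\sup_{|u|=n}m_u^aT_u$. For $p\ge\max(1,2/a)$, the
$p$th moment of the $n$th term is at most $\gamma^n\E[T_\varnothing^p]$ by
\eqref{square}, and Minkowski's inequality gives $\E[\zeta^p]<\infty$. The
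second assertion follows from $\zeta\ge\xi\ge S_{\varnothing,1}^aT_1$, where
$T_1$ is the clock of the first child of the root.
\end{proof}

\subsection{The last fragment}

Since $\E\sum_i(S_{u,i}^a\zeta_{ui})^{1/a}=\E[\zeta^{1/a}]<\infty$, the terms in
the supremum defining $\xi_u$ almost surely tend to $0$. This supremum is
positive, so it is attained. Put $u_0=\varnothing$ and $u_{k+1}=u_ki$, where $i$
is the least index attaining $\xi_{u_k}$. Each $u_k$ is a block, and
\eqref{rec} gives
\begin{equation}\label{spine}
m_{u_{k+1}}^a\zeta_{u_{k+1}}=m_{u_k}^a\xi_{u_k},\qquad
b_{u_k}+m_{u_k}^a\zeta_{u_k}=\zeta,\qquad k\ge0 .
\end{equation}
We will not need to know the law of this line of descent.

\section{Returns to a single block}\label{secReturns}

Call a block \emph{solitary} if at some time it is the only block present. The
root is solitary. Let $e^{-Y}$ be the mass of the next solitary block, with
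$Y=\infty$ if there is none. Equivalently, $e^{-Y}$ is the largest $m<1$ such
that $F$ visits $m\mathbf 1$. The purpose of this section is to prove the
following result.

\begin{prop}\label{key}
Under \eqref{H}, we have $\E[Y]<\infty$. If, in addition, $\nu$ is
nongeometric, then $Y$ is nonarithmetic, that is, $\P(Y\in h\N)<1$ for all
$h>0$.
\end{prop}

\subsection{Regeneration}

For a block $u$, put
\[
\sigma_u=\sup\{d_v:v\text{ is a block and }v\not\succeq u\},\qquad
r_u=\frac{\sigma_u-b_u}{m_u^a},
\]
with $\sigma_\varnothing=0$. As $b_u\le\sigma_u\le\zeta$, we have
$0\le r_u<\infty$. Put $r_u=\infty$ when $m_u=0$. These quantities, like $m_u$
and $b_u$, are measurable with respect to the $\sigma$-field $\mathcal G_u$
generated by $(T_v,S_v)$, $v\not\succeq u$. In particular, $r_u$, $T_u$ and
$\xi_u$ are independent.

A block $u$ is alone at time $t$ exactly when $\sigma_u\le t<d_u$. Therefore
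\begin{equation}\label{solitary}
u\text{ is solitary}\quad\Longleftrightarrow\quad T_u>r_u .
\end{equation}
A solitary block $u$ of generation $k$ must be $u_k$, since otherwise
$\zeta=\sup_{v\succeq u_k}d_v\le\sigma_u<d_u$. So the solitary blocks form a
finite or infinite chain $\varnothing=v_0\prec v_1\prec\cdots$. When $v_j$
exists, set
\[
\tau_j=\sigma_{v_j},\qquad L_j=\log(1/m_{v_j}),\qquad
F^{(j)}(t)=e^{L_j}F(\tau_j+e^{-aL_j}t),\quad t\ge0 .
\]
Otherwise set $\tau_j=L_j=\infty$. Thus $L_0=0$ and $L_1=Y>0$. Let
$\mathcal H_j$ be the $\sigma$-field generated by $(v_i,\tau_i,L_i)_{i\le j}$
and the path of $F$ up to time $\tau_j$. The next lemma is an instance of the
strong Markov property, which we check directly.

\begin{lem}\label{regen}
On the event that $v_j$ exists, the conditional law of $(F^{(j)},L_{j+1}-L_j)$
given $\mathcal H_j$ is the law of $(F,Y)$.
\end{lem}

\begin{proof}
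Fix $u\in\mathcal U$. The event $\{v_j=u\}$ is the intersection of
$\{T_u>r_u\}$ with the event that exactly $j$ strict ancestors of $u$ are
solitary, and the latter belongs to $\mathcal G_u$. On $\{v_j=u\}$, the
variables generating $\mathcal H_j$ agree with $\mathcal G_u$-measurable ones.
On this event, moreover, $F^{(j)}$ is the fragmentation built from
$(T_{uw},S_{uw})_{w\in\mathcal U}$ with $T_u$ replaced by $T_u-r_u$. By lack of
memory, this modified family has the law of $(T_w,S_w)_{w\in\mathcal U}$
conditionally on $\mathcal G_u$ and $\{T_u>r_u\}$. Now sum over $u$, and note
that $L_{j+1}-L_j$ is the same function of $F^{(j)}$ as $Y$ is of $F$.
\end{proof}

\subsection{Finiteness of the mean}

Let $p_k$ be the probability that generation $k$ contains a solitary block. It
contains at most one, so \eqref{solitary} gives
$p_k=\sum_{|u|=k}\E[e^{-r_u}]$. Our first estimate is the delay argument
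described in the Introduction.

\begin{lem}\label{delay}
For every $k\ge0$ and every measurable $g:(0,\infty)\to[0,\infty)$,
\[
\E[g(\xi_{u_k})]\le p_k\,\E[e^{\xi}g(\xi)].
\]
\end{lem}

\begin{proof}
If $u_k=u$, then $b_u+m_u^a(T_u+\xi_u)=\zeta\ge\sigma_u$, that is,
$T_u\ge r_u-\xi_u$. Now $\P(T_u\ge y)\le e^{-y}$ for every real $y$, and $r_u$,
$T_u$, $\xi_u$ are independent. Hence
\[
\E[g(\xi_{u_k})]\le\sum_{|u|=k}\E\bigl[g(\xi_u);\,T_u\ge r_u-\xi_u\bigr]
\le\sum_{|u|=k}\E[e^{-r_u}]\;\E[e^{\xi}g(\xi)].\qedhere
\]
\end{proof}

Let $N_n$ be the number of solitary blocks in generations $0,\ldots,n-1$, so
that $\E[N_n]=\sum_{k<n}p_k$. The second estimate says that the last fragment
cannot lose much mass without producing many solitary blocks.

\begin{lem}\label{mass}
Under \eqref{H}, there are finite constants $A$ and $B$ such that, for all
$n\ge1$,
\[
\frac n2\log(1/\gamma)\ \le\ \E[\log(1/m_{u_n})]\ \le\ A+B\,\E[N_n].
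\]
\end{lem}

\begin{proof}
The first inequality follows from Jensen's inequality, since
$\E[m_{u_n}^2]\le\gamma^n$ by \eqref{square}. For the second, put
\[
q=3/a,\qquad K=q/(1-\gamma),\qquad g(x)=\log^+(K/x).
\]
For $t,x>0$ we have $1+t/x\le(1+t/K)\max(1,K/x)\le e^{t/K+g(x)}$. Together with
the first identity in \eqref{spine}, this gives
\[
\frac{\zeta}{m_{u_n}^a\zeta_{u_n}}
=\prod_{k<n}\frac{\zeta_{u_k}}{\xi_{u_k}}
=\prod_{k<n}\Bigl(1+\frac{T_{u_k}}{\xi_{u_k}}\Bigr)
\le\exp\Bigl(\frac1K\sum_{k<n}T_{u_k}+\sum_{k<n}g(\xi_{u_k})\Bigr).
\]
Raise both sides to the power $q$ and multiply by $m_{u_n}^2\zeta_{u_n}^q$.
Bounding the term of index $u_n$ by a sum over its whole generation, we get
\begin{equation}\label{pathwise}
\frac{\zeta^q}{m_{u_n}}\le W_n\exp\Bigl(q\sum_{k<n}g(\xi_{u_k})\Bigr),
\qquad\text{where }\
W_n=\sum_{|u|=n}m_u^2\,\zeta_u^q\prod_{v\prec u}e^{(1-\gamma)T_v}.
\end{equation}
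For a fixed word $u$, the variables $m_u$, $\zeta_u$ and $T_v$, $v\prec u$, are
independent, and $\E[e^{(1-\gamma)T_v}]=1/\gamma$. So $\E[W_n]=\E[\zeta^q]$ by
\eqref{square}. Take logarithms in \eqref{pathwise}, use $\log W_n\le W_n$, and
apply Lemma~\ref{delay}:
\[
\E[\log(1/m_{u_n})]\le\E[\zeta^q]+q\,\E[\log^+(1/\zeta)]
+q\,\E[e^\xi g(\xi)]\sum_{k<n}p_k .
\]
Since $g$ vanishes on $[K,\infty)$, we have $e^\xi g(\xi)\le e^K\log^+(K/\xi)$.
The three expectations on the right are therefore finite by
Lemma~\ref{moments}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
We use Wald's argument. Fix $c>0$. The event $\{j<N_n\}$ says that $v_j$ exists
and $|v_j|<n$, so it belongs to $\mathcal H_j$. Also
$L_{N_n-1}\le\log(1/m_{u_n})$, because $v_{N_n-1}\prec u_n$. By
Lemmas~\ref{regen} and~\ref{mass},
\[
\E[N_n]\,\E[Y\wedge c]=\E\sum_{j<N_n}\bigl((L_{j+1}-L_j)\wedge c\bigr)
\le\E[L_{N_n-1}]+c\le A+c+B\,\E[N_n].
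\]
Lemma~\ref{mass} also shows that $\E[N_n]\to\infty$. Divide by $\E[N_n]$, let
$n\to\infty$ and then let $c\to\infty$. This gives $\E[Y]\le B$.

Suppose now that $Y\in h\N$ almost surely, and fix $i\ge1$. On
$\{S_{\varnothing,i}>0\}$, the $i$th child of the root is solitary with
conditional probability $e^{-r_i}>0$ given $\mathcal G_i$. When it is solitary,
$S_{\varnothing,i}=e^{-Y}$. As $S_{\varnothing,i}$ is $\mathcal G_i$-measurable,
it lies almost surely in $e^{-h\N}\cup\{0\}$. This holds for every $i$, so
$\nu$ is geometric.
\end{proof}

\section{Convergence of the full fragmentation}\label{secConv}

In this section $\nu$ is nongeometric and satisfies \eqref{H}. By
Proposition~\ref{key} and Lemma~\ref{regen}, almost surely every $v_j$ exists,
and $(L_j)_{j\ge0}$ is a nonarithmetic renewal process with finite mean.

\subsection{Restarting at a given scale}

Put $X(t)=F((\zeta-t)-)$ for $t\ge0$, and define $\zeta^{(j)}$ and $X^{(j)}$
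from $F^{(j)}$ as $\zeta$ and $X$ are defined from $F$. For $x\in\R$ and
$f\in\D$, let
\[
\Theta_xf(t)=e^xf(e^{-ax}t),\qquad t\ge0 .
\]
Then $\Theta_x\Theta_y=\Theta_{x+y}$. The map $(x,f)\mapsto\Theta_xf$ is
continuous, directly from the definition of the Skorokhod topology by time
changes. The process in Theorem~\ref{main} is $\Theta_xX$ with
$\varepsilon=e^{-ax}$, so we are to let $x\to\infty$. Since
$\zeta=\tau_j+e^{-aL_j}\zeta^{(j)}$, we have, for all $j$ and $x$,
\begin{equation}\label{agree}
\Theta_xX=\Theta_{x-L_j}X^{(j)}\qquad\text{on the interval }
\bigl[0,\,e^{a(x-L_j)}\zeta^{(j)}\bigr).
\end{equation}

For $y\ge0$, let $J(y)=\min\{j:L_j>y\}$, and let $O_y=L_{J(y)}-y$ be the
overshoot. As $\{J(y)=j\}\in\mathcal H_j$, Lemma~\ref{regen} shows that
$F^{(J(y))}$ has the law of $F$ and is independent of $O_y$. By the renewal
theorem (Proposition~\ref{renewal}),
\begin{equation}\label{over}
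\bigl(O_y,X^{(J(y))},\zeta^{(J(y))}\bigr)\xrightarrow{\ \mathrm{law}\ }
(O,X,\zeta)\qquad\text{as }y\to\infty,
\end{equation}
where $O$ is a finite random variable independent of $F$.

\subsection{Proof of Theorem \ref{main}}

We use the complete metric $\delta\le1$ on $\D$ from Proposition~\ref{sko}, for
which two paths that agree on $[0,r)$ are at distance at most $e^{-r}$. For
random paths $Z$ and $Z'$, let $\beta(Z,Z')$ be the distance between their laws
from Proposition~\ref{laws}. It is complete too, and
$\beta(Z,Z')\le\E[\delta(Z,Z')]$.

\medskip
\emph{Step} 1: \emph{convergence.} Fix $\ell>0$. For $x\ge\ell$, apply
\eqref{agree} with $j=J=J(x-\ell)$. Then $x-L_J=\ell-O_{x-\ell}$, and so
\[
\beta\bigl(\Theta_xX,\ \Theta_{\ell-O_{x-\ell}}X^{(J)}\bigr)
\le\E\bigl[\exp\bigl(-e^{a(\ell-O_{x-\ell})}\zeta^{(J)}\bigr)\bigr].
\]
By \eqref{over} and the continuity of $\Theta$, it follows that
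\begin{equation}\label{cauchy}
\limsup_{x\to\infty}\beta(\Theta_xX,\ \Theta_{\ell-O}X)
\le\eta(\ell):=\E\bigl[\exp\bigl(-e^{a(\ell-O)}\zeta\bigr)\bigr].
\end{equation}
Hence $\limsup_{x,x'\to\infty}\beta(\Theta_xX,\Theta_{x'}X)\le2\eta(\ell)$. As
$\zeta>0$, we have $\eta(\ell)\to0$ when $\ell\to\infty$. By completeness,
$\Theta_xX$ converges in law to a random element $C_\infty$ of $\D$.

\medskip
\emph{Step} 2: \emph{independence from $\zeta$.} Let $\Phi:\D\to\R$ be
$1$-Lipschitz, hence bounded, and let $\psi:\R\to\R$ be bounded and continuous.
Put $\phi(x)=\E[\Phi(\Theta_xX)]$. For fixed $j$, \eqref{agree} and
Lemma~\ref{regen} give, as $x\to\infty$,
\[
\E[\Phi(\Theta_xX)\psi(\tau_j)]=\E[\phi(x-L_j)\psi(\tau_j)]+o(1)
\longrightarrow\E[\Phi(C_\infty)]\,\E[\psi(\tau_j)],
\]
the limit coming from Step 1 and dominated convergence. Replacing $\tau_j$ by
$\zeta$ changes the first and last expressions by at most
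$\|\Phi\|_\infty\E|\psi(\zeta)-\psi(\tau_j)|$. This bound does not depend on
$x$. It vanishes as $j\to\infty$, because
$\zeta-\tau_j=e^{-aL_j}\zeta^{(j)}\to0$ in probability. Therefore
\[
\E[\Phi(\Theta_xX)\psi(\zeta)]\longrightarrow
\E[\Phi(C_\infty)]\,\E[\psi(\zeta)].
\]
The pairs $(\Theta_xX,\zeta)$ are tight along any sequence $x\to\infty$, and
these products of test functions determine a law on $\D\times\R$. This proves
the joint convergence, with independent coordinates in the limit.

\medskip
\emph{Step} 3: \emph{properties of the limit.} Letting $x\to\infty$ in
$\Theta_y\Theta_xX=\Theta_{x+y}X$ shows that $\Theta_yC_\infty$ has the law of
$C_\infty$ for each $y\in\R$. This is the stated self-similarity. By
\eqref{agree}, $\|X(0)\|_1\le e^{-L_j}$ for all $j$, so $X(0)=\mathbf 0$. As
$f\mapsto f(0)$ is continuous on $\D$, we get $C_\infty(0)=\mathbf 0$.

Finally, fix $i\ge1$. The functional
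$\Psi(f)=\int_0^\infty e^{-t}(f_i(t)\wedge1)\,\mathrm dt$ is bounded and
continuous on $\D$. Apply \eqref{agree} with $j=J=J(x)$ and substitute
$s=e^{aO_x}t\ge t$, to obtain
\[
\Psi(\Theta_xX)\ge e^{-(1+a)O_x}\int_0^{\zeta^{(J)}}e^{-s}X^{(J)}_i(s)\,
\mathrm ds .
\]
The two factors on the right are independent. Taking expectations and letting
$x\to\infty$,
\begin{equation}\label{pos}
\E[\Psi(C_\infty)]\ge\E\bigl[e^{-(1+a)O}\bigr]\;
\E\int_0^{\zeta}e^{-s}X_i(s)\,\mathrm ds .
\end{equation}
Every block splits into at least two blocks. So, given all the masses, we can
choose $i$ blocks in generation $i$. They are all present at time $1$ if the
finitely many clocks of their strict ancestors are small enough and their own
clocks are large enough. Thus $\P(F_i(1)>0)>0$, and since $F$ is
right-continuous, the right-hand side of \eqref{pos} is positive. It follows
that $\P(C_{\infty,i}(t)>0)>0$ for some $t>0$, and by self-similarity for
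$t=1$. \qed

\begin{rem}
The proof also yields a construction of $C_\infty$. Let $\omega_j$ be the piece
of $F^{(j)}$ which corresponds to the time interval $[\tau_j,\tau_{j+1})$. By
Lemma~\ref{regen}, the cycles $(L_{j+1}-L_j,\omega_j)$ are i.i.d. Take
independent cycles $(Y_j^*,\omega_j^*)$, $j\in\mathbb Z$, with this law, except
that the law of the cycle of index $0$ is biased by its first coordinate. With
$U$ independent and uniform on $[0,1]$, put $L_0^*=-UY_0^*$ and
$L_{j+1}^*=L_j^*+Y_j^*$ for all $j\in\mathbb Z$. Scale $\omega_j^*$ by
$e^{-L_j^*}$ in mass and by $e^{-aL_j^*}$ in time, concatenate these pieces in
order, and reverse time from the end, taking the c\`adl\`ag version.

We have used the standard stationary version of a marked renewal process
\cite[Chapter 8]{Thorisson}. Its first point to the right of $-\ell$ has the
law of $O-\ell$, and is independent of the cycles after it, which are i.i.d.\
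with the unbiased law. So the reversed process agrees with a copy of
$\Theta_{\ell-O}X$ on $[0,e^{a(\ell-O)}\zeta)$. By \eqref{cauchy}, its law is
within $2\eta(\ell)$ of that of $C_\infty$ for every $\ell$, and the two laws
are equal. Under the hypotheses of \cite{GH2}, uniqueness of limits shows that
this is the process described there by a spine decomposition.
\end{rem}

\section{Discussion of the moment condition}\label{secDisc}

Goldschmidt and Haas showed that convergence fails for geometric dislocation
measures \cite[Proposition 8.1]{GH2}. The renewal structure shows that our
other hypothesis is needed as well. Note that Lemma~\ref{regen} and the first
assertion of Lemma~\ref{moments} hold without \eqref{H}.

\begin{prop}
If $\varepsilon^{1/\alpha}F(\zeta-\varepsilon)$ converges in law in
$\mathcal S$, as $\varepsilon\to0$, to a limit which is not almost surely
$\mathbf 0$, then \eqref{H} holds.
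\end{prop}

\begin{proof}
The limit law charges the open set
$V=\{\mathbf s:s_1>c,\ \|\mathbf s\|_1<C\}$ for some $0<c<C$. So there is
$\kappa>0$ such that, for all small $z>0$, the process $F$ visits $zV$ with
probability greater than $\kappa$. By right-continuity, this remains true if we
only observe $F$ on a sufficiently fine grid of times, depending on $z$.

Apply the Markov property at the first visit on this grid, and wait for a
further time $\lambda z^a$, where $\lambda^{1/a}=2C\,\E[\zeta^{1/a}]$. The
largest block stays intact with probability at least $\exp(-\lambda c^{-a})$.
Any other block, of mass $m$ say, leaves survivors with probability
$\P(m^a\zeta>\lambda z^a)\le m/(2Cz)$, by Markov's inequality. So, independently
of the largest block, all the others turn to dust with probability at least
$1/2$.

The probability that some solitary block has mass in $(cz,Cz)$ is thus bounded
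away from $0$ as $z\to0$. Summing over disjoint intervals of this form gives
$\liminf_{y\to\infty}y^{-1}\E[\#\{j:L_j\le y\}]>0$. By
Proposition~\ref{renewal}, $\E[Y]<\infty$. Since
$Y\ge\log(1/S_{\varnothing,1})$, condition \eqref{H} follows.
\end{proof}

\appendix
\section{Standard convergence results}

We state here the classical results used above. The first is in
\cite[Section 3.5]{EK}, and the bound in it is obtained by taking the identity
as time change in the definition of the metric given there.

\begin{prop}\label{sko}
The Skorokhod topology on $\D$ is induced by a complete separable metric
$\delta\le1$ such that $\delta(f,f')\le e^{-r}$ whenever $f=f'$ on $[0,r)$. A
sequence converging to $f$ in $\D$ converges pointwise at $0$ and at every
continuity point of $f$, hence outside a countable set.
\end{prop}

The second is in \cite[Sections 11.3 and 11.5]{Dudley}.

\begin{prop}\label{laws}
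For random elements $Z,Z'$ of a bounded complete separable metric space, let
$\beta(Z,Z')=\sup_\Phi|\E[\Phi(Z)]-\E[\Phi(Z')]|$, where $\Phi$ ranges over the
real $1$-Lipschitz functions. Then $\beta$ defines a complete metric on the set
of laws, and it metrizes weak convergence.
\end{prop}

The third combines the elementary renewal theorem with the limit theorem for
overshoots; see \cite[Chapter V]{Asmussen} or \cite[Chapter XI]{Feller}.

\begin{prop}\label{renewal}
Let $(L_j)_{j\ge0}$ be a random walk started from $0$, with i.i.d.\ steps
distributed as $Y\in(0,\infty]$. As $y\to\infty$, we have
$y^{-1}\E[\#\{j:L_j\le y\}]\to1/\E[Y]$, where $1/\infty=0$. If $Y$ is
nonarithmetic and $\E[Y]<\infty$, then $\min\{L_j-y:L_j>y\}$ converges in law to
a variable $O$ with density $\P(Y>z)/\E[Y]$, $z>0$.
\end{prop}

\end{document}
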